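# A quantitative Tingley theorem for all normed spaces, with a power rate for JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the radial extension of an $\varepsilon$-isometry between the unit spheres of two real normed spaces is almost isometric and almost additive. The error is explicit and does not depend on the spaces. If one space is a JB\*-triple, for example any C\*-algebra, the error is at most $C\varepsilon^{1/80}$. The case $\varepsilon=0$ is the solution of Tingley's problem, which is not assumed in the proof.

## 1. Known results and new results

Write $S_X$ and $B_X$ for the unit sphere and closed unit ball of a nonzero real normed space $X$. Complex spaces are regarded as real spaces. Tingley asked whether every surjective isometry $S_X\to S_Y$ extends to a linear isometry.

Fernández-Polo and Peralta [FP] proved this when both spaces are atomic JBW\*-triples. Arbitrary targets $Y$ were later allowed for unital C\*-algebras [MO] and for JBW\*-triples [BCFP, KaP]. The best known result is OpenAI's theorem of September 2026 [O], which gives a positive answer for all Banach spaces. See also Nakamura and Tanaka [NT] on convex boundaries in finite dimensions.

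For approximate isometries of spheres, the estimates I know concern particular spaces, such as Vestfrid's for $\ell_2^n$ and $\ell_\infty^n$ [Ve]; see also [LZ]. Applying [O] to ultraproducts shows that some universal modulus of stability exists, but gives no estimate for it. The proof in [O] relies on an exactly attained maximum, exact common supporting functionals and Darbo's theorem. Here we obtain explicit rates.

Call $f:S_X\to S_Y$ an **$\varepsilon$-isometry** if
$$\big|\|f(x)-f(z)\|-\|x-z\|\big|\le\varepsilon\qquad(x,z\in S_X)$$
and each point of $S_Y$ is within $\varepsilon$ of some point of $f(S_X)$. Neither continuity nor injectivity is assumed. The radial extension of $f$ is $F(sx)=sf(x)$, for $s\ge0$ and $x\in S_X$.

**Theorem 1.** *Let $X,Y$ be real normed spaces and let $f:S_X\to S_Y$ be an $\varepsilon$-isometry, with $0<\varepsilon\le1/10$. Then for all $a,b\in X$,*
$$\big|\|Fa-Fb\|-\|a-b\|\big|\le\omega(\varepsilon)\max(\|a\|,\|b\|),$$
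$$\|F(a+b)-Fa-Fb\|\le\omega(\varepsilon)\max(\|a\|,\|b\|).$$
*With an absolute constant $C$, and with $Y$ arbitrary, one may take:*

1. *$\omega(\varepsilon)=C(\log(1/\varepsilon))^{-1/12}$ for every $X$;*
2. *$\omega(\varepsilon)=C\varepsilon^{1/80}$ if $X$ is a JB\*-triple;*
3. *$\omega(\varepsilon)=C(\kappa,q)\,\varepsilon^{1/(3q+3)}$ if the modulus of convexity of $X$ is at least $\kappa s^q$, where $\kappa>0$ and $q\ge2$.*

Letting $\varepsilon\to0$ in (1) recovers [O]. Part (2) strengthens [FP] in three ways: the triple need not be atomic or dual, the target is arbitrary, and the map need only be approximately isometric and approximately onto.

Almost additivity cannot be replaced by closeness to a linear map, even for Hilbert space (Section 8). Section 8 also gives consequences for Gromov–Hausdorff distances, finite-dimensional spaces and phase-isometries. I do not claim that the rates are optimal, and I do not know whether a power rate holds for every $X$.

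**Method and credit.** Four ideas come from [O]: the defect $M$, the chord map, the propagation of common supports, and the pairing of two defect inequalities. We replace the exactly aligned chord of [O] by a quantitative drift inequality for non-aligned chords (Lemma 5). A three-dimensional Brouwer argument, in the spirit of Ky Fan's minimax inequality, then increases a bounded potential. In a JB\*-triple, a Bishop–Phelps–Bollobás type lemma stops the errors from compounding.

## 2. The defect and the chord map

The letter $C$ denotes absolute constants. A *correspondence* between two metric spaces is a relation whose two projections are onto. Its *distortion* is the supremum of $|d(x,z)-d(x',z')|$ over related pairs $(x,x')$ and $(z,z')$.

Let $R\subset S_X\times S_Y$ be a correspondence of distortion at most $\varepsilon\in(0,1/2)$. Put
$$M=\sup\Big\{\big|\|z'-ty'\|-\|z-ty\|\big|:\ (y,y'),(z,z')\in R,\ 0\le t\le1\Big\}\le2 .$$

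**Theorem 2.** *In the three cases of Theorem 1, respectively,*
$$M\le C(\log(1/\varepsilon))^{-1/11},\qquad M\le C\varepsilon^{1/78},\qquad M\le C(\kappa,q)\,\varepsilon^{1/(3q+2)}.$$

The proof occupies Sections 2–6. We may assume
$$\varepsilon\le c_0M^8,$$
since otherwise all three bounds hold. Here $c_0>0$ is an absolute constant, small enough for the finitely many requirements in Sections 2–4. The constants $C$ in those sections do not depend on $c_0$.

Choose $(y,y')$, $(z,z')$ and $t$ for which the expression defining $M$ is at least $M-\varepsilon$. Set
$$p=1-t,\qquad a=ty,\qquad a'=ty'.$$
That expression is at most $\min(2t,2p+\varepsilon)$, so $t,p\ge M/3$. All distances from $a$ to points of $S_X$, and from $a'$ to points of $S_Y$, lie in $[p,2]$.

There is $(v_0,v_0')\in R$ with
$$\|v_0-a\|-\|v_0'-a'\|\ge M-2\varepsilon. \tag{1}$$
Indeed, either $(z,z')$ works, or $\|z'-a'\|-\|z-a\|\ge M-\varepsilon$. In the second case, prolong the segment from $z'$ through $a'$ to $v_0'\in S_Y$ and choose a related $v_0$. Then
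$$\|z'-a'\|+\|v_0'-a'\|\le\|z-a\|+\|v_0-a\|+\varepsilon,$$
which gives (1). Put $w_0=(v_0-a)/\|v_0-a\|$.

**The chord map.** Fix an $R$-partner for each point of each sphere. Given $u\in S_X$, make the following construction.

- Take $A_0>0$ with $x=a-A_0u\in S_X$.
- Write the partner of $x$ as $x'=a'-Pu'$, with $P>0$ and $u'\in S_Y$.
- Take $Q>0$ with $v'=a'+Qu'\in S_Y$.
- Write the partner of $v'$ as $v=a+B_0w$, with $B_0>0$ and $w\in S_X$.

Define $\Phi(u)=w$.

**Lemma 3.** *Suppose $\delta\ge\varepsilon$ and $\|u+w_0\|\ge2-\delta$. Then $P-A_0$ and $B_0-Q$ lie in $[M-6\delta,M]$. Moreover, some $\psi\in B_{X^*}$ satisfies*
$$(1-\psi(u))+(1-\psi(w))\le18\delta/M.$$

*Proof.* A functional norming $u+w_0$ shows that $\|v_0-x\|\ge\|v_0-a\|+A_0-2\delta$. By (1),
$$P\ge\|v_0'-x'\|-\|v_0'-a'\|\ge A_0+M-5\delta .$$
Consequently
$$A_0+B_0\ge\|A_0u+B_0w\|=\|v-x\|\ge P+Q-\varepsilon\ge A_0+Q+M-6\delta .$$
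This gives both lower bounds. The upper bounds follow from the definition of $M$.

Since $Q+M\ge B_0$, we also have $\|A_0u+B_0w\|\ge A_0+B_0-6\delta$. Let $\psi$ norm this vector, and use $A_0,B_0\ge M/3$. ∎

For $z\in B_X$ and $s\ge0$, put
$$G_z^\pm(s)=1+s-\|sz\pm y\|.$$
This is concave and $s$-Lipschitz in $z$. For a unit vector $z$, it is a concave, 2-Lipschitz function of $s$ with values in $[0,2]$, and it vanishes at $0$. In particular $G_z^\pm(s)/s$ is nonincreasing.

Fix
$$\theta=M^2/100,\qquad \ell=24/M.$$
Associate with $u\in S_X$ the numbers
$$\sigma_+=\max(P/p,\,Q/t),\qquad\sigma_-=\max(P/t,\,Q/p),\qquad s_\pm(u)=(1+M/Q)\sigma_\pm,$$
$$I_\pm(u)=G^\pm_{\Phi(u)}(s_\pm(u))-G^\pm_u(s_\pm(u)).$$
Note that $\sigma_\pm\le6/M$ and $s_\pm\le\ell$. These functions of $u$ need not be continuous, but their jumps are small.

**Lemma 4.** *If $u$ changes by at most $\varepsilon M$, then $s_\pm(u)$ and $I_\pm(u)$ change by at most $C\varepsilon/M^4$.*

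*Proof.* The gauge of $B_X-a$ is $1/p$-Lipschitz and is at least $1/2$ on $S_X$. Hence the distance from $a$ to the sphere in a given unit direction is a $4/p$-Lipschitz function of the direction. The same holds in $Y$.

Following the construction, the changes are at most

- $C\varepsilon$ for $x,x',P$;
- $C\varepsilon/M$ for $u'$;
- $C\varepsilon/M^2$ for $Q,v',v$;
- $C\varepsilon/M^3$ for $w,\sigma_\pm,M/Q$.

The Lipschitz properties of $G$ finish the proof. ∎

## 3. The drift inequality

**Lemma 5.** *If $\varepsilon\le\delta\le2c_0M^8$ and $\|u+w_0\|\ge2-\delta$, then $\max(I_+(u),I_-(u))\ge\theta$.*

*Proof.* Suppose that both numbers are less than $\theta$. Put $\eta=6\delta$ and $\gamma=M/100$. For small $c_0$ we have $\eta\le\gamma p$ and $36\eta/M^2\le\theta/5$. Define
$$A=P-M,\quad B=Q+M,\quad d=P+Q=A+B,\quad h=\frac{AQ}d,\quad\alpha=\frac AP,\quad\beta=\frac BQ .$$
By Lemma 3, $|A-A_0|\le\eta$ and $|B-B_0|\le\eta$; in particular $A>0$. Since $d=\|x'-v'\|\le2$,
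$$0<\alpha<1<\beta\le4,\qquad \frac{BP}d=h+M,\qquad\beta-\alpha=\frac{Md}{PQ}\ge2M. \tag{2}$$

Let $\Gamma^\pm(s)=1+s-\|su'\pm y'\|$. Fix a sign, and omit it from $G$, $\Gamma$ and $\sigma$. Put $r_1=P/\sigma$ and $r_2=Q/\sigma$. By the definition of $\sigma$, both $t\pm r_1$ and $t\mp r_2$ lie in $[0,1]$. Also $1/r_i\le18/M^2$.

The following identities hold up to an error of at most $\eta$:
$$\|x'-(t\pm r_1)y'\|-\|x-(t\pm r_1)y\|\approx M+r_1\big(G_u(\alpha\sigma)-\Gamma(\sigma)\big),$$
$$\|v-(t\mp r_2)y\|-\|v'-(t\mp r_2)y'\|\approx M+r_2\big(\Gamma(\sigma)-G_w(\beta\sigma)\big).$$
Each left side is at most $M$. It is at most $\varepsilon$ when the coefficient $t\pm r_1$, respectively $t\mp r_2$, equals $0$ or $1$. Put $m_i=M/r_i$ in that event, and $m_i=0$ otherwise. Then
$$G_u(\alpha\sigma)\le\Gamma(\sigma)-m_1+\theta/5,\qquad\Gamma(\sigma)+m_2\le G_w(\beta\sigma)+\theta/5. \tag{3}$$
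By our supposition and concavity,
$$G_w(\beta\sigma)\le G_u(\beta\sigma)+\theta\le(\beta/\alpha)G_u(\alpha\sigma)+\theta.$$
Thus
$$\Gamma(\sigma)+m_2\le(\beta/\alpha)G_u(\alpha\sigma)+6\theta/5. \tag{4}$$
Combining (3) and (4) gives $(\beta-\alpha)\Gamma(\sigma)\ge\beta m_1+\alpha m_2-2\theta$. By (2),
$$\Gamma(\sigma)\ge\frac{(h+M)m_1+hm_2}{M}-\gamma. \tag{5}$$

Write $\xi=\|x'-y'\|$ and $\zeta=\|v'-y'\|$. The definitions and $\|x'\|=\|v'\|=1$ give
$$\xi=P+p-p\Gamma^+(P/p),\qquad\zeta=Q+p-p\Gamma^-(Q/p),$$
$$t\Gamma^+(Q/t)=Q-p,\qquad t\Gamma^-(P/t)=P-p .$$
Now $\sigma_+=P/p$ exactly when $pd\le P$, and $\sigma_-=Q/p$ exactly when $pd\le Q$. So (5) yields the following statements.

- **(a)** If $pd\le P$, then $\Gamma^+(P/p)\ge(h+M)/p-\gamma$, so $\xi\le A+p-h+p\gamma$.
- **(b)** If $pd\le Q$, then $\Gamma^-(Q/p)\ge h/p-\gamma$, so $\zeta\le Q+p-h+p\gamma$.
- **(c)** If $pd>\max(P,Q)$, then $Q-h\ge p-\gamma$ and $A-h\ge p-\gamma$.

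The triangle inequality also gives
$$P\le p+t\xi,\qquad Q\le p+t\zeta,\qquad B\le p+t\zeta+2\eta. \tag{6}$$
For the last of these, use $B_0\le p+t\|v-y\|$.

*Case 1: $pd\le P$.* Here $P/p\ge Q/t$. By (a) and concavity,
$$\frac Bd-\frac{\gamma p}P\le\frac{\Gamma^+(P/p)}{P/p}\le\frac{\Gamma^+(Q/t)}{Q/t}=1-\frac pQ .$$
Hence $p\le h+\gamma Q$, and (a) gives $\xi\le A+3\gamma\le P$. By (6), $P\le1$, so $A\le1-M$. Therefore
$$pd\le Q(A+2\gamma)\le Q.$$
Now (b) applies and gives $\zeta\le Q+3\gamma$. We obtain
$$d\le\xi+\zeta\le d-M+6\gamma<d,$$
a contradiction.

*Case 2: $P<pd\le Q$.* Here $A<B$. Use the minus sign, so that $\sigma=Q/p$, $m_2=M/p$ and $\alpha\sigma\ge A/t$. Since $\|Au-ty\|\ge1-\eta$, we have $tG_u^-(A/t)\le A-p+\eta$. By (b), (4), concavity and $\theta\le2\gamma$,
$$\frac{BP}{dp}-5\gamma\le\frac\beta\alpha G^-_u(\alpha\sigma)\le\frac Bp\cdot\frac{A-p+\eta}A .$$
Multiplying by $Ap/B$ gives $p\le h+6\gamma p$. Thus $\zeta\le Q+7\gamma p$ by (b), and $Q\le1+7\gamma$ by (6). Therefore
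$$pd\le AQ+12\gamma\le A+26\gamma<P,$$
a contradiction.

*Case 3: $pd>\max(P,Q)$.* Here $p>1/2$ and $td<\min(P,Q)$. From $td\,y'=Qx'+Pv'$ we get
$$Q(y'-x')=(Q-td)y'+Pv'.$$
Hence $Q\xi\le pd$, and so $t\xi\le p$. In the same way $t\zeta\le p$. By (6), $P\le2p$ and $B\le2p+2\eta$. Now (c) gives
$$2p-2\gamma\le(A-h)+(Q-h)=\frac{AP+QB}d\le2p\Big(1-\frac Md\Big)+2\eta .$$
Thus $M/2<2pM/d\le4\gamma$, a contradiction. ∎

**Proof of Theorem 2 in the uniformly convex case.** Take $u=w_0$ and $\delta=\varepsilon$. Lemma 5 gives $\|u-\Phi(u)\|\ge\theta/\ell=M^3/2400$. Lemma 3 gives $\|u+\Phi(u)\|\ge2-18\varepsilon/M$. Hence
$$\kappa(M^3/2400)^q\le9\varepsilon/M,$$
which implies the stated bound. ∎

## 4. Increasing a bounded potential

Call a set $W\subset S_X$ **$\delta$-flat** if some $\varphi\in B_{X^*}$ is at least $1-\delta$ on $W$.

Give $\Pi=[0,\ell]^2\times[0,1]$ the sup metric. For $\pi=(\pi_+,\pi_-,\lambda)\in\Pi$, put
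$$J_\pi(z)=\lambda G_z^+(\pi_+)+(1-\lambda)G_z^-(\pi_-).$$
This is concave and $\ell$-Lipschitz in $z$. For $z\in S_X$ it lies in $[0,2]$ and is 4-Lipschitz in $\pi$.

Fix a $\theta/64$-net $\Pi_0\subset\Pi$ with $|\Pi_0|\le CM^{-8}$. For a finite nonempty set $W\subset S_X$, define
$$\Psi(W)=\sum_{\pi\in\Pi_0}\max_WJ_\pi\in[0,2|\Pi_0|].$$
Finally, set
$$N=\Big\lceil\frac{33|\Pi_0|}\theta\Big\rceil\le CM^{-10},\qquad\tau=\frac\theta{80\ell},\qquad K=\frac{38(N+1)}{\tau M}\le CM^{-14}.$$
By the choice of $N$, the potential $\Psi$ cannot increase $N$ times in succession by at least $\theta/16$.

**Proposition 6.** *Let $1\le|W|\le N+1$. Suppose $W\cup\{w_0\}$ is $\delta$-flat, where $\varepsilon\le\delta\le c_0M^8$. Then there is $w\in S_X$ such that $W\cup\{w\}$ is $K\delta$-flat and*
$$J_\pi(w)\ge\max_WJ_\pi+\theta/8\quad\text{for some }\pi\in\Pi_0 .$$

*Proof.* For $\pi\in\Pi$, let $z_\pi$ be the average of the points $z\in W$ with weights proportional to
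$$\big(J_\pi(z)-\max_WJ_\pi+\theta/20\big)^+ .$$
Then $z_\pi$ depends continuously on $\pi$. By concavity, $J_\pi(z_\pi)\ge\max_WJ_\pi-\theta/20$.

Let $b$ be the unweighted average of $W$. Put
$$\bar z_\pi=(1-\tau)z_\pi+\tau b,\qquad u_\pi=\bar z_\pi/\|\bar z_\pi\| .$$
Flatness gives $\|u_\pi-\bar z_\pi\|\le\delta\le2\tau$ and $\|u_\pi+w_0\|\ge2-2\delta$. So Lemmas 3 and 5 apply to $u_\pi$, with $2\delta$ in place of $\delta$. Since $\|u_\pi-z_\pi\|\le4\tau$,
$$J_\pi(u_\pi)\ge\max_WJ_\pi-\theta/10. \tag{7}$$

Let $\Lambda(u)$ be the point of $[0,1]$ nearest to $\frac12+(I_+(u)-I_-(u))/\theta$. Define $g:\Pi\to\Pi$ by
$$g(\pi)=\big(s_+(u_\pi),\,s_-(u_\pi),\,\Lambda(u_\pi)\big).$$
By Lemma 5, the larger of the two numbers $I_\pm(u_\pi)$ is at least $\theta$. Either $\Lambda$ puts all the weight on it, or the two numbers differ by at most $\theta/2$. Hence
$$J_{g(\pi)}(\Phi(u_\pi))-J_{g(\pi)}(u_\pi)=\Lambda I_++(1-\Lambda)I_-\ge\theta/2. \tag{8}$$

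Triangulate $\Pi$ so finely that $u_\pi$ varies by at most $\varepsilon M$ on each simplex. By Lemma 4, $g$ varies by at most $C\varepsilon/M^6\le\theta/100$ on each simplex. Its piecewise affine interpolant is therefore a continuous self-map of $\Pi$ within $\theta/100$ of $g$. Brouwer's theorem gives $\pi$ with $\|g(\pi)-\pi\|_\infty\le\theta/100$.

Put $w=\Phi(u_\pi)$. By (7) and (8),
$$J_\pi(w)-\max_WJ_\pi\ge\theta\big(\tfrac12-\tfrac8{100}-\tfrac1{10}\big)\ge\theta/4 .$$
Moving $\pi$ to a nearest point of $\Pi_0$ loses at most $\theta/8$.

Finally, let $\psi$ be the functional given by Lemma 3 for $u_\pi$. Then $1-\psi(w)\le36\delta/M$ and $1-\psi(\bar z_\pi)\le38\delta/M$. Each $z\in W$ has weight at least $\tau/(N+1)$ in $\bar z_\pi$, so $1-\psi(z)\le K\delta$. ∎

## 5. Theorem 2 for arbitrary spaces

Suppose that $K^N\varepsilon\le c_0M^8$. Start from $W_0=\{w_0\}$. Proposition 6 produces sets $W_0\subset W_1\subset\dots\subset W_N$ such that $W_j$ is $K^j\varepsilon$-flat and
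$$\Psi(W_{j+1})\ge\Psi(W_j)+\theta/8.$$
This is impossible. Therefore
$$\log(1/\varepsilon)\le N\log K+\log\frac1{c_0M^8}\le CM^{-11}.\qquad∎$$

## 6. Theorem 2 for JB\*-triples

In this section $X$ is a JB\*-triple and $Z=X^{**}$. Functionals are complex linear, and flatness refers to their real parts. For a tripotent $r$, let $Z_j(r)$ and $P_j(r)$ be its Peirce spaces and projections. Write $(a\square b)z=\{a,b,z\}$.

Besides the axioms and Peirce arithmetic, we use the following standard facts; see also [Ch].

- $Z$ is a JBW\*-triple, and $\|\{a,b,z\}\|\le\|a\|\|b\|\|z\|$ [FR2].
- Peirce projections are contractive and weak\* continuous. Orthogonal elements satisfy $\|a+b\|=\max(\|a\|,\|b\|)$. The space $Z_2(r)$ is a JBW\*-algebra with unit $r$ [FR1].
- For each extreme point $\psi$ of $B_{X^*}$, there is a minimal tripotent $m\in Z$ with $P_2(m)z=\psi(z)m$ for all $z\in Z$ [FR1, Proposition 4].
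- Finite positive combinations of mutually orthogonal tripotents are norm dense in a JBW\*-triple [H, Lemma 3.11].
- A normal functional on a JBW-algebra is a difference of positive normal functionals whose norms add up to its norm [AS].
- The closed subtriple generated by a unit vector is isometrically triple isomorphic to $C_0(S)$, where $1\in S\subset(0,1]$. The vector corresponds to the identity function [K].

Let $r$ be a nonzero tripotent and let $k\in Z_1(r)$. Consider
$$D=2(k\square r-r\square k)=i\big((k+ir)\square(k+ir)-(k-ir)\square(k-ir)\big).$$
This is $i$ times a hermitian operator, so $e^{sD}$ is an isometry for real $s$. Also $\|D\|\le4\|k\|$ and $Dr=k$. Taylor's formula gives
$$\|z+sDz\|\le1+8s^2\|k\|^2\qquad(z\in B_Z,\ s\in\mathbb R). \tag{9}$$

**Lemma 7.** *Let $\psi$ be an extreme point of $B_{X^*}$ and let $z\in S_X$. There is $\tilde z\in S_X$ with $\operatorname{Re}\psi(\tilde z)\ge1-\varepsilon$ and*
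$$\|\tilde z-z\|\le C(1-\operatorname{Re}\psi(z))^{1/2}.$$

*Proof.* Let $m$ be the minimal tripotent associated with $\psi$. Write the Peirce decomposition as $z=\lambda m+k+z_0$, where $\lambda=\psi(z)$.

If $b\in Z_1(m)$ is a nonzero tripotent, then $\{b,b,m\}\in Z_2(m)=\mathbb Cm$. So $m$ is an eigenvector of $b\square b$. The eigenvalue is $1/2$ or $1$, because $b$ is not orthogonal to $m$. Approximating $k$ by positive combinations of orthogonal tripotents of the JBW\*-triple $Z_1(m)$, we obtain
$$\psi\{k,k,m\}\ge\|k\|^2/2.$$

Use (9) with $r=m$ and $s=-1/16$. Peirce arithmetic gives $P_2(m)Dz=-2\{k,k,m\}$. Applying $\psi$ therefore yields
$$\operatorname{Re}\lambda+\|k\|^2/16\le1+\|k\|^2/32 .$$
Also $|1-\lambda|^2\le2(1-\operatorname{Re}\lambda)$. Hence $\hat z=m+z_0$ satisfies
$$\|\hat z\|=\psi(\hat z)=1,\qquad\|\hat z-z\|\le C(1-\operatorname{Re}\lambda)^{1/2}.$$

The principle of local reflexivity gives a linear map $T:\operatorname{span}\{z,\hat z\}\to X$ with $\|T\|\le1+\varepsilon$, $Tz=z$ and $\psi(T\hat z)=1$. Take $\tilde z=T\hat z/\|T\hat z\|$. ∎

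**Lemma 8.** *Let $e,\tilde e\in S_X$, and let $r\in Z$ be a tripotent with $\|2e-r\|\le1$ and $P_2(r)\tilde e=r$. Suppose $|W|\le n$ and $W\cup\{e\}$ is $\delta$-flat, where $0<\delta\le1/4$. Then there are $\psi\in B_{X^*}$ and points $\tilde z\in S_X$, one for each $z\in W$, such that*
$$\psi(\tilde e)=1,\qquad\operatorname{Re}\psi(\tilde z)\ge1-\varepsilon,\qquad\|\tilde z-z\|\le Cn^{1/2}\delta^{1/4}.$$

*Proof.* Let $\varphi$ witness flatness. Then
$$\operatorname{Re}\varphi(r)\ge2\operatorname{Re}\varphi(e)-1\ge1-2\delta.$$

Let $k$ have norm at most one and belong to $Z_1(r)$, $Z_0(r)$ or $iZ_2(r)_{sa}$. Then $\|r+sk\|\le1+8s^2$ for $-1\le s\le1$. In the three cases this follows from (9), orthogonality and functional calculus, respectively. Taking $s=\pm\sqrt\delta$ gives $|\operatorname{Re}\varphi(k)|\le10\sqrt\delta$.

On $Z_2(r)_{sa}$, write $\operatorname{Re}\varphi=\mu_+-\mu_-$, where $\mu_\pm$ are positive and normal and $\mu_+(r)+\mu_-(r)\le1$. Then $\mu_-(r)\le\delta$ and $\mu_+(r)\ge1-2\delta$. So the normal state $\mu=\mu_+/\mu_+(r)$ is within $3\delta$ of $\operatorname{Re}\varphi$ on that space.

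Extend $\mu$ complex linearly and put $\varphi_1=\mu\circ P_2(r)$. The preceding estimates give
$$\varphi_1\in B_{X^*},\qquad\varphi_1(\tilde e)=1,\qquad\|\varphi_1-\varphi\|\le C\sqrt\delta .$$

The set $\{\psi\in B_{X^*}:\psi(\tilde e)=1\}$ is a weak\* compact face of $B_{X^*}$ containing $\varphi_1$. On this face, $\sum_{z\in W}\operatorname{Re}\psi(z)$ attains its maximum at an extreme point $\psi$, which is also extreme in $B_{X^*}$. Then
$$\sum_{z\in W}(1-\operatorname{Re}\psi(z))\le Cn\sqrt\delta.$$
Now apply Lemma 7. ∎

**Proof of the bound $M\le C\varepsilon^{1/78}$.** Suppose that $\varepsilon\le c_1M^{78}$, where $c_1$ is a sufficiently small absolute constant. Identify the subtriple generated by $w_0$ with $C_0(S)$, and put $\varepsilon'=\varepsilon/(N+1)$.

For $0\le j\le N$, let $e_j\in S_X$ be the function equal to $0$ below $1-(j+1)\varepsilon'$, equal to $1$ on $[1-j\varepsilon',1]$, and affine in between. Let $r_j\in C_0(S)^{**}\subset Z$ be the indicator of $[1-(j+1)\varepsilon',1]$. Then, for $j<N$,
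$$\|2e_j-r_j\|\le1,\qquad P_2(r_j)e_{j+1}=r_j .$$
If $\psi\in B_{X^*}$ and $\psi(e_j)=1$, then $\psi$ restricts to a probability measure carried by $[1-j\varepsilon',1]$. Hence $\psi(w_0)\ge1-\varepsilon$.

We construct sets $W_j\subset S_X$ and functionals $\psi_j\in B_{X^*}$ with
$$|W_j|\le j+1,\qquad\psi_j(e_j)=1,\qquad\operatorname{Re}\psi_j\ge1-\varepsilon\ \text{ on }W_j .$$
Start with $W_0=\{w_0\}$ and any $\psi_0$ norming $e_0$.

At stage $j<N$, the set $W_j\cup\{e_j,w_0\}$ is $\varepsilon$-flat. Apply Proposition 6 to $W_j\cup\{e_j\}$. We obtain $w$ such that $W_j\cup\{w,e_j\}$ is $K\varepsilon$-flat and
$$\Psi(W_j\cup\{w\})\ge\Psi(W_j)+\theta/8 .$$
For small $c_1$ we have $K\varepsilon\le1/4$. Apply Lemma 8 to $W_j\cup\{w\}$, with $e=e_j$ and $\tilde e=e_{j+1}$. This gives $\psi_{j+1}$ and the perturbed set $W_{j+1}$. The perturbation changes $\Psi$ by at most
$$|\Pi_0|\,\ell\cdot C(N+1)^{1/2}(K\varepsilon)^{1/4}\le CM^{-35/2}\varepsilon^{1/4}\le Cc_1^{1/4}M^2\le\theta/16 .$$
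Thus $\Psi$ increases $N$ times by at least $\theta/16$, which is impossible. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

The relation
$$R=\{(x,x')\in S_X\times S_Y:\|x'-f(x)\|\le\varepsilon\}$$
is a correspondence of distortion at most $3\varepsilon$. Let $M$ be its defect. If $M=0$, replace it below by an arbitrarily small positive number.

The cone $\hat R=\{(sx,sx'):s\ge0,\ (x,x')\in R\}$ is a correspondence between $X$ and $Y$ containing the graph of $F$. For $(a,a'),(b,b')\in\hat R$,
$$\big|\|a'-b'\|-\|a-b\|\big|\le M\max(\|a\|,\|b\|). \tag{10}$$
With Theorem 2, this proves the first inequality.

For the second we quantify the reflection argument of Vogt and Väisälä; see [Va]. Let $a,b\in B_X$, and put
$$\Omega=(a+2B_X)\cap(b+2B_X),\qquad\Omega'=(Fa+2B_Y)\cap(Fb+2B_Y).$$
These sets are symmetric about $o=(a+b)/2$ and $o'=(Fa+Fb)/2$, respectively.

If $z\in\Omega$ and $(z,z')\in\hat R$, then $\|z\|\le3$, so $z'$ is within $2+3M$ of both $Fa$ and $Fb$. Hence $(z'+3Mo')/(1+3M)$ belongs to $\Omega'$ and is within $6M$ of $z'$. The same argument works with the spaces interchanged.

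Let $R_0$ consist of the pairs in $\Omega\times\Omega'$ that are within $6M$, in the sum metric, of $\hat R\cap(3B_X\times3B_Y)$. By the preceding paragraph, $R_0$ is a correspondence of distortion at most $\lambda=15M$. It contains a pair $(o,z_0)$ with $\|z_0-Fo\|\le6M$.

Given $R_j$, let $\iota$ be the central reflection of its target set. Define a correspondence from $\Omega$ to itself by
$$R_{j+1}=\{(z,\tilde z):(z,z')\in R_j\text{ and }(\tilde z,\iota z')\in R_j\text{ for some }z'\}.$$
By induction, $R_j$ has distortion at most $2^j\lambda$. Given $(o,z_j)\in R_j$, choose $z_{j+1}$ with $(z_{j+1},\iota z_j)\in R_j$. Then $(o,z_{j+1})\in R_{j+1}$.

Let $d_j$ be the distance from $z_j$ to the centre of the target of $R_j$. We have $d_j\le2$ and $d_{j+1}\ge2d_j-2^j\lambda$. Therefore
$$d_0\le2^{1-n}+n\lambda/2\qquad(n\ge1).$$
Taking $n=\lceil\log_2(4/M)\rceil$ gives $\|Fo-o'\|\le CM\log(4/M)$. By positive homogeneity, for all $a,b\in X$,
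$$\|F(a+b)-Fa-Fb\|\le CM\log(4/M)\max(\|a\|,\|b\|).$$
Theorem 2 now applies. The slightly smaller exponents in Theorem 1 absorb the logarithm. ∎

## 8. Consequences and a limitation

**Gromov–Hausdorff distance.** If $d_{GH}(S_X,S_Y)<\varepsilon\le1/10$, then $d_{GH}(B_X,B_Y)\le\omega(\varepsilon)$. Indeed, $d_{GH}$ is half the infimum of the distortions of correspondences, so Theorem 2 and (10) apply. The distance between balls is the one studied by Kalton and Ostrovskii [KO].

**Finite dimensions.** If $\dim X=n$ in Theorem 1, there is a linear map $T$ with
$$\sup_{x\in S_X}\|f(x)-Tx\|\le n(1+\lceil\log_2n\rceil)\,\omega(\varepsilon).$$
To see this, let $T$ agree with $F$ on an Auerbach basis $(b_i)$. A unit vector $x=\sum x_ib_i$ has $|x_i|\le1$. Since $\|F(-b_i)+F(b_i)\|\le\omega$, we have $\|F(x_ib_i)-x_iF(b_i)\|\le\omega$. Adding the terms along a binary tree costs at most $n\omega$ per level.

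**There is no dimension-free linear approximation.** We use the familiar twist associated with Kalton and Peck [KP]. On complex $\ell_2$, which is an atomic JBW\*-triple, put
$$f(x)_k=x_k|x_k|^{i\rho},\qquad\rho=2\pi/\log n,$$
leaving zero coordinates fixed. This map and its inverse preserve norms and are $(1+\rho)$-Lipschitz. So $f$ is a $2\rho$-isometry of the sphere onto itself.

The map fixes each basis vector $e_k$, and sends each $x=n^{-1/2}\sum_{k\le n}\pm e_k$ to $-x$. Suppose a real-linear $T$ is within $\delta$ of $f$ on the sphere. Averaging over signs gives
$$1-\delta\le\frac1n\sum_{k\le n}\operatorname{Re}\langle Te_k,e_k\rangle=\mathbb E\operatorname{Re}\langle Tx,x\rangle\le-1+\delta.$$
Thus $\delta\ge1$, although $\rho\to0$ as $n\to\infty$.

**Phase-isometries.** The next statement has been studied for particular classes of spaces; see [EM] and its references. In general it follows from the exact case of Theorem 1 by a lifting argument.

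**Corollary 9.** *Let $X,Y$ be real normed spaces, and let $f:S_X\to S_Y$ be onto with*
$$\{\|f(x)+f(z)\|,\|f(x)-f(z)\|\}=\{\|x+z\|,\|x-z\|\}\qquad(x,z\in S_X).$$
*Then there is a surjective linear isometry $T:X\to Y$ with $f(x)\in\{Tx,-Tx\}$ for every $x\in S_X$.*

*Proof.* The map $f$ induces a surjective isometry $S_X/\{\pm1\}\to S_Y/\{\pm1\}$. The one-dimensional case is immediate. Otherwise both spheres are connected double covers of these locally path-connected quotients.

The fundamental group of $S_X/\{\pm1\}$ is $\mathbb Z$ if $\dim X=2$, and $\mathbb Z/2$ otherwise. In both cases it has exactly one subgroup of index two. The quotient isometry therefore lifts to an odd homeomorphism $g:S_X\to S_Y$ with $g(x)=\pm f(x)$. It suffices to show that $g$ is an isometry.

We use the classical monotonicity lemma: if $x$, $z$ and $v=\alpha x+\beta z$ are unit vectors and $\alpha,\beta\ge0$, then $\|x-v\|\le\|x-z\|$. To verify it, note that $0\le\alpha+\beta-1\le\alpha\|x-z\|$. If $\alpha\le1$, use
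$$x-v=(1-\alpha)(x-z)-(\alpha+\beta-1)z.$$
If $\alpha>1$, use $v-x=(1-1/\alpha)v+(\beta/\alpha)z$.

If $\|x-z\|=\|x+z\|$, there is nothing to prove. By oddness we may assume $\|x-z\|<\|x+z\|$. Let $z_s$ be the normalization of $(1-s)z+sx$, for $0\le s\le1$. The lemma, applied at $x$ and at $-x$, gives
$$\|x-z_s\|\le\|x-z\|<\|x+z\|\le\|x+z_s\|.$$
The continuous function $s\mapsto\|g(x)-g(z_s)\|$ always equals one of the two outer terms. It equals the first at $s=1$, hence also at $s=0$. ∎

## References

[AS] E. Alfsen, F. Shultz, *Geometry of State Spaces of Operator Algebras*, Birkhäuser, 2003.

[BCFP] J. Becerra-Guerrero, M. Cueto-Avellaneda, F. J. Fernández-Polo, A. M. Peralta, On the extension of isometries between the unit spheres of a JBW\*-triple and a Banach space, *J. Inst. Math. Jussieu* 20 (2021).

[Ch] C.-H. Chu, *Jordan Structures in Geometry and Analysis*, Cambridge University Press, 2012.

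[EM] Y. Enami, I. Matsuzaki, On phase-isometries between the unit spheres of the Banach space of continuous real-valued functions, arXiv:2603.00583.

[FP] F. J. Fernández-Polo, A. M. Peralta, Tingley's problem through the facial structure of an atomic JBW\*-triple, *J. Math. Anal. Appl.* 455 (2017).

[FR1] Y. Friedman, B. Russo, Structure of the predual of a JBW\*-triple, *J. Reine Angew. Math.* 356 (1985).

[FR2] Y. Friedman, B. Russo, The Gelfand–Naimark theorem for JB\*-triples, *Duke Math. J.* 53 (1986).

[H] G. Horn, Characterization of the predual and ideal structure of a JBW\*-triple, *Math. Scand.* 61 (1987).

[K] W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, *Math. Z.* 183 (1983).

[KaP] O. Kalenda, A. M. Peralta, Extension of isometries from the unit sphere of a rank-2 Cartan factor, *Anal. Math. Phys.* 11 (2021).

[KO] N. J. Kalton, M. I. Ostrovskii, Distances between Banach spaces, arXiv:math/9709211.

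[KP] N. J. Kalton, N. T. Peck, Twisted sums of sequence spaces and the three space problem, *Trans. Amer. Math. Soc.* 255 (1979).

[LZ] R. Liu, L. Zhang, On extension of isometries and approximate isometries between unit spheres, *J. Math. Anal. Appl.* 352 (2009).

[MO] M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur–Ulam property for C\*-algebras, *Studia Math.* 250 (2020).

[NT] J. Nakamura, R. Tanaka, Affine rigidity of convex boundaries in finite-dimensional normed spaces, arXiv:2609.31096.

[O] OpenAI, A positive solution to Tingley's problem, preprint, 23 September 2026, github.com/openai/math.

[Va] J. Väisälä, A proof of the Mazur–Ulam theorem, *Amer. Math. Monthly* 110 (2003).

[Ve] I. A. Vestfrid, Near-isometries of the unit sphere, *Ukr. Mat. Zh.* 72, no. 4 (2020), doi:10.37863/umzh.v72i4.6049.
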